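\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{On the quantum Kostant-Richardson theorem\\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
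\maketitle

\begin{abstract}
Let $G$ be a reductive group with simply connected derived group.
Let $k_q[G]$ be its quantized function algebra over a commutative ring $k$,
where $q$ is any unit of $k$. We prove that $k_q[G]$ is free over its adjoint
invariants, and that it has a submodule of harmonics exactly when all quantum
integers are invertible. For every parabolic subgroup $P$ we compute the derived
induction of the adjoint module $k_q[P]$ to $G$. For the Borel subgroup this
proves a conjecture of Tanisaki, with no condition on the order of $q$.
\end{abstract}

\section{Introduction}
Let $G$ be a connected complex reductive group with simply connected derived
group. Let $k$ be a nonzero commutative ring and $q$ a unit of $k$.
The subject of this paper is the quantized function algebra $k_q[G]$ under the
adjoint action of the quantum group. This module has a second, equivariant
multiplication, which quantizes the Semenov-Tian-Shansky (STS) bracket of the
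standard r-matrix. The invariants $I_q(G)$ are central for that multiplication.

Kostant showed that $\C[\g]$ and $U(\g)$ are tensor products of their invariants
and a submodule of harmonics, \cite{K}. Richardson did the same for $\C[G]$,
\cite{R}. In positive characteristic Donkin replaced the tensor product by a
filtration, \cite{Do}; see also \cite{XZ}. Quantum versions are due to Joseph and
Letzter \cite{JL} and Baumann \cite{Ba} for generic $q$, to Mudrov \cite{M} over
$\C[[\hbar]]$, and to Aizenbud and Yacobi \cite{AY} for $GL(n)$.
In all these quantum results the representations are completely reducible.
At roots of unity, some small orders excluded, the invariants, the center and a
good filtration of $k_q[G]$ are described in \cite{LTV}.

Kostant's theory also identifies the harmonics with an induced module.
The global form of this fact is that the Grothendieck-Springer variety
$G\times^B B$ has function algebra $\C[T]\tp_{\C[T]^W}\C[G]$ and no higher
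cohomology. Tanisaki conjectured the quantum analog at complex roots of unity of
odd order $\ell$, not less than the Coxeter number and prime to $3$ in type $G_2$,
\cite[Conjecture 1.1]{T4}. The conjecture goes back to \cite{T1}, where it is
compared with assertions of Backelin and Kremnizer. He proved a weak form for
$\ell$ a prime power, \cite{T2}, and the conjecture itself in type $A$, \cite{T4}.
He left open whether the conditions on $\ell$ are needed.

We prove both parts of the theory for all $k$ and $q$. Below, $\La$ is the
character lattice, $W_P$ is the Weyl group of a parabolic subgroup $P$, and
$V(\mu)$, $\nabla(\mu)$ are the Weyl and dual Weyl modules.

\medskip
\noindent{\bf Theorem.}
{\em Let $G$, $k$, $q$ be as above and let $P\subset G$ be a standard parabolic
subgroup. Then

\noindent
i) the algebra $I_q(P)$ of adjoint invariants in $k_q[P]$ is isomorphic to
$k[\La]^{W_P}$.

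\noindent
ii) $k_q[G]$ is a free $I_q(G)$-module. It has an exhaustive filtration by
$G$-stable $I_q(G)$-submodules whose quotients are
$I_q(G)^{\oplus\,\mathrm{rk}\,V(\mu)_0}\tp\nabla(\mu)$, one for each dominant $\mu$.

\noindent
iii) There is a $G$-submodule $\E\subset k_q[G]$ for which the multiplication
$I_q(G)\tp\E\to k_q[G]$ is bijective if and only if all quantum integers
$[n]_{q_i}$, $n\geq 1$, are invertible in $k$.

\noindent
iv) $R^j\Ind_P^G\,k_q[P]=0$ for $j>0$, and the natural map
$$I_q(P)\tp_{I_q(G)}k_q[G]\longrightarrow \Ind_P^G\,k_q[P]$$
is an isomorphism.}
\medskip

Part iv) with $P=B$ contains Tanisaki's conjecture, see Remark \ref{conv}.
As he explains in \cite{T4}, the conjecture yields a derived Beilinson-Bernstein
equivalence and removes the prime power assumption from his proof \cite{T3} of
Lusztig's multiplicity formula for non-restricted modules. We do not reprove these
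implications, and the other conditions on $\ell$ in those papers remain in force.

Theorem \ref{isogeny} treats semisimple groups that are not simply connected.
It describes the module structure without the assumption of \cite{M} that the
invariants are polynomial, and shows that freeness requires this assumption.
Unlike \cite{M}, we consider only the standard r-matrix. At a root of unity
$I_q(G)$ is in general smaller than the center, \cite{LTV}, and our statements
concern $I_q(G)$.

Several ideas come from earlier work. Filtering the zero weight space by means of
the canonical basis is the method of \cite{Ba}, used also in \cite{XZ}.
The highest weight theory of $B$-modules is due to Polo, van der Kallen and Mathieu
(see \cite{vdK}), and Woodcock \cite{W} and Joseph \cite{J2} approached it through
canonical bases. We derive the version that we need in Section \ref{Schur}.
The weights $w\dt_w$ of Section \ref{covP} are Steinberg's, \cite{St2}, and they
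were combined with Demazure modules in \cite{SvdK}. The main new step is
Proposition \ref{basis}, which compares the covariants of $G$ and $P$ by their
leading terms.

\section{Quantized enveloping algebras and their modules}
\subsection{Notation}\label{notation}
Let $\al_1,\dots,\al_r$ be the simple roots, $s_i\in W$ the simple reflections,
$\La^+$ the set of dominant weights, and $\leq$ the dominance order.
For $\la\in\La$ put $\la_i=\langle\la,\al_i^\vee\rangle$ and let $\la^+$ be the
dominant element of $W\la$. The assumption on $G$ allows us to fix
$\varpi_j\in\La$ with $(\varpi_j)_i=\dt_{ij}$. We fix positive integers $d_i$
symmetrizing the Cartan matrix and put $q_i=q^{d_i}$ and
$[n]_t=t^{n-1}+t^{n-3}+\dots+t^{1-n}$.

Let $\A=\Z[v,v^{-1}]$ act on $k$ by $v\mapsto q$. By $U$ we denote the base change
to $k$ of Lusztig's $\A$-form, \cite{L}. It is generated by $K_i^{\pm1}$ and the
divided powers $E_i^{(a)}$, $F_i^{(a)}$. It has antipode $\gm$ and coproduct
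$$\Delta E_i=E_i\tp1+K_i\tp E_i,\qquad \Delta F_i=F_i\tp K_i^{-1}+1\tp F_i .$$
We write $\Delta x=x_{(1)}\tp x_{(2)}$. The modified algebra, with idempotents
$1_\la$, $\la\in\La$, is denoted by $\dot U$.

A standard parabolic subgroup $P$ is given by a subset $J\subset\{1,\dots,r\}$.
The algebra $U_P$ is generated by all $K_i^{\pm1}$, all $F_i^{(a)}$, and the
$E_j^{(a)}$ with $j\in J$. Its modified form is
$\dot U_P=\bigoplus_\la U^-U_J^+1_\la$. Thus $J=\emptyset$ gives the negative Borel
subgroup $B$. We put $\La_P=\{\la\colon\la_j\geq0 \mbox{ for } j\in J\}$.

A {\em $P$-module} is a $\dot U_P$-module $N=\bigoplus_\la 1_\la N$ which is a sum
of submodules finitely generated over $k$. We write $N_\la=1_\la N$.
The $P$-modules form a Grothendieck category, in which all $\Ext_P$ are computed.
The functor $\Ind_P^G$ is the right adjoint of restriction.
If $M$ is $k$-free of finite rank, it has two duals $M^*$ and ${}^*M$, defined by
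$\gm$ and $\gm^{-1}$, and
\begin{equation}\label{adj}
\begin{split}
\Ext^j_P(N\tp M,N')&=\Ext^j_P(N,N'\tp M^*),\\
\Ext^j_P(M\tp N,N')&=\Ext^j_P(N,{}^*M\tp N').
\end{split}
\end{equation}

We use the following standard facts, \cite[Chapters 14, 23, 31, 41]{L}.
\begin{enumerate}
\item[(a)] The set of weights of a $P$-module is $W_P$-stable.
\item[(b)] The Weyl module $V(\nu)$ is $k$-free, and as a $U^-$-module it is
$U^-/\sum_{i,\,a>\nu_i}U^-F_i^{(a)}$. For a $G$-module $N$, the space
$\Hom_G(V(\nu),N)$ consists of the vectors in $N_\nu$ killed by all $E_i^{(a)}$,
$a>0$. The same holds for Levi subgroups, and with $E$ and $F$ interchanged.
\item[(c)] The subspace $\sum_{a>n}F_i^{(a)}V(\nu)$ is spanned by the canonical
basis elements $b$ with $\ve_i(b)>n$. Here $\ve_i(b)$ is the number of times the
Kashiwara operator $\tilde e_i$ can be applied to $b$.
\end{enumerate}
The dual of $V(\nu)$ with respect to the anti-involution $E_i\leftrightarrow F_i$,
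$1_\la\mapsto 1_\la$ is denoted by $\nabla(\nu)$.

\subsection{Demazure modules}
For $\la\in\La$ let $v_\la\in V(\la^+)$ be the extremal vector of weight $\la$,
and put $D_\la=U^-v_\la$. By Kashiwara's theorem, $D_\la$ is spanned by a part of
the canonical basis, already over $\A$, \cite[\S3]{Ka1}, \cite[\S8]{Ka2}.
It is $P$-stable exactly when $\la\in\La_P$, and $D_\la=V(\la)$ for dominant $\la$.
A {\em flag} of a $P$-module is a finite filtration with quotients of the form
$D_\la$, $\la\in\La_P$.

We use the order familiar from nonsymmetric Macdonald polynomials:
$$\mu\preceq\la\quad\mbox{if}\quad \mu^+<\la^+,\quad\mbox{or}\quad
\mu^+=\la^+\mbox{ and }\mu\leq\la .$$
An {\em ideal} is a finite subset of $\La$ that is closed downward for $\preceq$.
An example is $(\la)=\{\mu\colon\mu\preceq\la\}$, which contains all weights of
$D_\la$. The set $\La$ is the union of a chain of ideals growing by one element at
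a time. Note that
\begin{equation}\label{out}
(\la+a\al_i)^+>\la^+\quad\mbox{if $\la_i\geq0$ and $a>0$.}
\end{equation}
For a $P$-module $N$ and an ideal $\pi$, let $N(\pi)$ be the largest quotient of
$N$ with weights in $\pi$.

\begin{lemma}\label{flag}
Let $N=D_\theta\tp V(\mu)$, where $\theta\in\La_P$ and $\mu\in\La^+$.
For every ideal $\pi$, both $N(\pi)$ and the kernel of $N\to N(\pi)$ have flags.
If $\la$ is maximal in $\pi$, then the kernel of $N(\pi)\to N(\pi\setminus\la)$ is
a direct sum of copies of $D_\la$. Their number $(N:\la)$ does not depend on
$\pi$, $P$, $k$, $q$, and it is zero for $\la\notin\La_P$.
\end{lemma}
\noindent
The proof is given in Appendix \ref{apA}. Taking $\pi=\emptyset$, we see that $N$
itself has a flag.

\section{Quantized function algebras on parabolic subgroups}
\subsection{Finite quotients of $\dot U_P$}\label{Schur}
Given $\mu\in\La$, choose $\xi\in\La^+$ such that $\eta=\mu-\xi$ is antidominant.
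Let $w_P$ be the longest element of $W_P$. Then $D_{w_P\eta}=U_J^+v_\eta$ is the
Weyl module of the Levi subgroup with lowest weight $\eta$. Put
$R_\mu=D_{w_P\eta}\tp V(\xi)$. By (b) and (\ref{adj}), for every $P$-module $N$,
\begin{equation}\label{R}
\begin{split}
\Hom_P(R_\mu,N)&=\Hom_B(k_\eta,N\tp V(\xi)^*)=\Hom_B(k_\eta\tp V(\xi),N)\\
&=\{n\in N_\mu\colon F_i^{(a)}n=0\mbox{ for all $i$ and $a>\xi_i$}\},
\end{split}
\end{equation}
where $k_\eta$ is the $B$-module of rank one and weight $\eta$.
The identification is evaluation at $v_\eta\tp v_\xi$, so this vector generates
$R_\mu$. In what follows the $\xi_i$ are taken as large as needed.

For an ideal $\pi$ let $S_\pi$ be the quotient of $\dot U_P$ by the two-sided ideal
generated by the $1_\mu$ with $\mu\notin\pi$. By the triangular decomposition,
$S_\pi$ is finitely generated over $k$. Its modules are the $P$-modules with
weights in $\pi$. On such modules both $S_\pi1_\mu$ and $R_\mu(\pi)$ represent the
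functor $N\mapsto N_\mu$. Hence
\begin{equation}\label{SR}
S_\pi1_\mu\simeq R_\mu(\pi).
\end{equation}
In particular $S_\pi$ is $k$-free, by Lemma \ref{flag}.

\begin{lemma}\label{cell}
Let $\la$ be maximal in $\pi$. If $\la\notin\La_P$, then
$S_\pi=S_{\pi\setminus\la}$. If $\la\in\La_P$, then $S_\pi1_\la\simeq D_\la$, the
right module $1_\la S_\pi$ is $k$-free, and multiplication identifies
$D_\la\tp1_\la S_\pi$ with the kernel of $S_\pi\to S_{\pi\setminus\la}$.
Moreover, the kernel of $R_\la\to D_\la$ then has a flag.
\end{lemma}
\begin{proof}
By (\ref{SR}) and Lemma \ref{flag}, the kernel $Y$ of
$S_\pi1_\mu\to S_{\pi\setminus\la}1_\mu$ is a direct sum of copies of $D_\la$, and
$Y=0$ if $\la\notin\La_P$. Suppose $\la\in\La_P$. For $\mu=\la$ we have
$Y=S_\pi1_\la$. There is at least one copy, because $S_\pi1_\la$ maps onto $D_\la$.
By (\ref{out}), $E_j^{(a)}1_\la=0$ in $S_\pi$ for $j\in J$ and $a>0$.
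Hence $1_\la S_\pi1_\la=k1_\la$, and there is exactly one copy.
For any $\mu$ it follows that $Y_\la=1_\la S_\pi1_\mu$ is free and that
$S_\pi1_\la\tp Y_\la\to Y$ is bijective. The last assertion is Lemma \ref{flag}
applied to $R_\la$.
\end{proof}

For $\la\in\La_P$ maximal in $\pi$, put $Q=\Hom_k(1_\la S_\pi,k)$.
This is a $P$-module, and for every $P$-module $N$
\begin{equation}\label{Q}
\Hom_P(N,Q)=\Hom_k\bigl(N(\pi)_\la,k\bigr).
\end{equation}
If $P=G$, the anti-involution $E_i\leftrightarrow F_i$ descends to $S_\pi$ and
shows that $Q=\nabla(\la)$.

\begin{lemma}\label{ext}
Let $N$ be a $P$-module with a flag.

\noindent
i) If $L$ is the union of an increasing chain of submodules $L^s$, then every class
in $\Ext_P^j(N,L)$ comes from some $\Ext_P^j(N,L^s)$.

\noindent
ii) $\Ext_P^j(N,Q)=0$ for $j>0$.
\end{lemma}
\begin{proof}
Let $c\in\Ext^j_P(N,L)$, where $j>0$ and $L$ is any $P$-module. A Yoneda extension
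representing $c$ ends with an epimorphism $Y\to N$, and the pullback of $c$ to $Y$
is zero. Lift the generators of the quotients $D_\theta$ of the flag to weight
vectors of $Y$. By (\ref{R}) they define a map from a finite sum
$R=\bigoplus R_\theta$ to $Y$. The composition $R\to N$ is onto. Its kernel $N'$ is
filtered by the kernels of the maps $R_\theta\to D_\theta$, so it has a flag by
Lemma \ref{cell}. Since $c$ vanishes on $R$, it comes from $\Ext_P^{j-1}(N',L)$.

This reduces i) to the case $j=0$, which holds because $N$ is finitely generated.
It also reduces ii) to $j=1$, and then we may take $N=D_\mu$.
Let $Y$ be an extension of $D_\mu$ by $Q$. If $\mu\in\pi$, then $Y$ has weights in
$\pi$ and splits over $k$. So the form on $Q_\la$ that corresponds to $\id_Q$ in
(\ref{Q}) extends to $Y_\la$ and gives a retraction $Y\to Q$.
If $\mu\notin\pi$, then $\mu$ is maximal in $\pi'=\pi\cup(\mu)$. Now $Y$ is an
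$S_{\pi'}$-module and $D_\mu=S_{\pi'}1_\mu$ is projective, so $Y$ splits again.
\end{proof}

\subsection{The adjoint action}
The quantized function algebra of $P$ is
$$k_q[P]=\bigcup_\pi k_q[P]_\pi,\qquad k_q[P]_\pi=\Hom_k(S_\pi,k).$$
It consists of the matrix coefficients of $P$-modules, is $k$-free, and commutes
with base change. Its product is dual to $\Delta$. We make it a $P$-module by
\begin{equation}\label{ad}
(x\cdot f)(u)=f\bigl(\gm^{-1}(x_{(1)})\,u\,x_{(2)}\bigr),
\qquad x\in U_P,\ u\in\dot U_P,
\end{equation}
a form supported on $1_\mu\dot U_P1_{\mu+\beta}$ having weight $\beta$.
Let $I_q(P)$ be the invariants. The trace $\chi_\theta$ of $D_\theta$,
$\theta\in\La_P$, belongs to $I_q(P)$. For $g\in I_q(P)$ we have
\begin{equation*}
\begin{split}
\bigl(x\cdot(gf)\bigr)(u)
&=g\bigl(\gm^{-1}(x_{(2)})u_{(1)}x_{(3)}\bigr)
  f\bigl(\gm^{-1}(x_{(1)})u_{(2)}x_{(4)}\bigr)\\
&=\bigl(g\,(x\cdot f)\bigr)(u).
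\end{split}
\end{equation*}
So $I_q(P)$ is a subalgebra, and it acts on $k_q[P]$ from the left by
$P$-endomorphisms. This is the module structure meant throughout.

The STS product on $k_q[G]$ is Majid's braided product, \cite{Maj}.
To multiply matrix coefficients in ${}^*V\tp V$ and ${}^*V'\tp V'$, one first braids
${}^*V\tp V$ past ${}^*V'$. Only integer powers of $q$ occur, since the adjoint
weights lie in the root lattice. The braiding is trivial on invariants, so the two
products define the same left $I_q(G)$-module, cf. \cite[Remark 5.3]{M}.
The invariants are central for the STS product, cf. \cite[Proposition 5.1]{M}.
We will not use that product again.

\begin{remark}\label{conv}
The adjoint action in \cite{M} has $\gm$ in place of $\gm^{-1}$. We have
$\gm^2(x)=K^{-1}xK$ for the group-like element $K=K_{2\rho}$, so translation by $K$
is an algebra automorphism that intertwines the two actions. The action in
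\cite{T4} is that of \cite{M} for the opposite coproduct. The assignment
$E_i\mapsto K_i^{-1}E_i$, $F_i\mapsto F_iK_i$, $K_i\mapsto K_i^{-1}$ identifies the
quantum group at $q^{-1}$ with the co-opposite of $U$, preserving weights and all
$U_P$. As $q$ is arbitrary, our results hold in each of these conventions.
The translation by $K$ accounts for the shifted action of $W$ in \cite{T4}.
\end{remark}

\section{Covariants}
In this section we fix a Weyl module $M=V(\mu)$ and study the spaces
$$H(P)=\Hom_P(M,k_q[P]),\qquad H_\pi(P)=\Hom_P(M,k_q[P]_\pi).$$
We view $\phi\in H(P)$ as a bilinear form $\phi(m,u)$ on $M\times\dot U_P$.
Its coefficients $\phi_\la=\phi(\,\cdot\,,1_\la)$ belong to $M_0^*$.
Formula (\ref{ad}) implies
\begin{equation}\label{move}
\phi(m,ux)=\phi(x_{(2)}m,\,x_{(1)}u),\qquad
\phi(m,xu)=\phi(\gm(x_{(2)})m,\,ux_{(1)}).
\end{equation}
Put $n_\la=(D_\la\tp M:\la)$. This number does not depend on $P$, $k$, $q$.

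\begin{propn}\label{acyclic}
We have $\Ext_P^j(M,k_q[P])=0$ for $j>0$. Let $\la$ be maximal in an ideal $\pi$.
Then $H_\pi(P)/H_{\pi\setminus\la}(P)$ is zero if $\la\notin\La_P$. Otherwise it is
isomorphic to $\Hom_P(D_\la\tp M,Q)$, which is $k$-free of rank $n_\la$.
\end{propn}
\begin{proof}
By Lemma \ref{cell}, the quotient $k_q[P]_\pi/k_q[P]_{\pi\setminus\la}$ is zero or
isomorphic to ${}^*D_\la\tp Q$. By (\ref{adj}) and Lemmas \ref{flag} and \ref{ext},
$$\Ext_P^j(M,{}^*D_\la\tp Q)=\Ext_P^j(D_\la\tp M,Q)=0\quad\mbox{for } j>0.$$
By induction, $\Ext^j_P(M,k_q[P]_\pi)=0$ for all $\pi$ and $j>0$. This gives the
stated isomorphism. It also gives the first assertion, by Lemma \ref{ext} i)
applied to $M=D_\mu$. The rank is found from (\ref{Q}) and Lemma \ref{flag}.
\end{proof}

\subsection{Covariants of $G$}
Let $\Bb_0$ be the canonical basis of $M_0$ and $\{b^*\}$ the dual basis.
For $b\in\Bb_0$ and $\nu\in\La^+$ put
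$$\ve(b)=\sum_i\ve_i(b)\varpi_i,\qquad
m_\nu=\#\{b\in\Bb_0\colon\nu-\ve(b)\in\La^+\}.$$

\begin{lemma}\label{covG}
We have $n_\nu=m_\nu$ for $\nu\in\La^+$. For each $b\in\Bb_0$ there is
$\phi^b\in H_{(\ve(b))}(G)$ whose coefficient at $\ve(b)$ is $b^*$.
\end{lemma}
\begin{proof}
The statement dual to (b), followed by (\ref{adj}), gives
$$\Hom_G\bigl(V(\nu)\tp M,\nabla(\nu)\bigr)=\Hom_B\bigl(V(\nu)\tp M,k_\nu\bigr)
=\Hom_B\bigl(V(\nu),k_\nu\tp M^*\bigr).$$
By (b), the last space consists of the forms on $M_0$ that vanish on
$F_i^{(a)}M\cap M_0$ for all $i$ and $a>\nu_i$. By (c), it has the basis
$\{b^*\colon\nu-\ve(b)\in\La^+\}$. Under Proposition \ref{acyclic} and these
identifications, the class of $\phi\in H_{(\nu)}(G)$ goes to the form
$m\mapsto\phi(m,1_\nu)$. Both assertions follow.
\end{proof}

The leading coefficient of a covariant can be recovered from any of its extremal
coefficients.

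\begin{lemma}\label{extremal}
For $\nu\in\La^+$ and $w\in W$ there is an endomorphism $z$ of $M_0$ such that
$\phi_\nu=\phi_{w\nu}\circ z$ for all $\phi\in H_{(\nu)}(G)$.
\end{lemma}
\begin{proof}
It suffices to express $\phi_\la$ in this way through $\phi_{\la'}$, where
$\la\in W\nu$, $n=\la_i>0$ and $\la'=s_i\la$. Write $E=E_i$ and $F=F_i$.
By (\ref{out}), the following equalities hold in $S_{(\nu)}$ for $a>0$:
$$E^{(a)}1_\la=0,\qquad F^{(a)}1_{\la'}=0,\qquad 1_{\la'}E^{(a)}=0 .$$
The first of them and the commutation formula for divided powers give
$1_\la=E^{(n)}1_{\la'}F^{(n)}$. Applying (\ref{move}) to $x=F^{(n)}$, we get
$$\phi(m,1_\la)=\phi\bigl(x_{(2)}m,\ x_{(1)}E^{(n)}1_{\la'}\bigr).$$
By the second equality, each $x_{(1)}E^{(n)}1_{\la'}$ is a scalar multiple of some
$E^{(c)}1_{\la'}$. For $y=E^{(c)}$, formula (\ref{move}) gives
$$\phi(m',y1_{\la'})=\phi\bigl(\gm(y_{(2)})m',\ 1_{\la'}y_{(1)}\bigr).$$
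By the third equality, each $1_{\la'}y_{(1)}$ is a scalar multiple of $1_{\la'}$.
Thus $\phi(m,1_\la)=\phi(zm,1_{\la'})$, where $z\in U$ has weight zero and does not
depend on $\phi$.
\end{proof}

\subsection{Covariants of $P$}\label{covP}
For $w\in W$ let $\dt_w$ be the sum of those $\varpi_i$ for which $ws_i<w$ in the
Bruhat order. Given $\la\in\La$, let $w$ be the shortest element with
$\la=w\la^+$. This condition on $w$ says exactly that $\la^+-\dt_w$ is dominant.
Hence
\begin{equation}\label{bij}
W\times\La^+\to\La,\qquad (w,\nu)\mapsto\la=w(\dt_w+\nu),
\end{equation}
is a bijection. Here $\la_j\geq0$ if and only if $s_jw>w$. So $\La_P$ corresponds
to ${}^PW\times\La^+$, where ${}^PW=\{w\colon s_jw>w\mbox{ for } j\in J\}$.

\begin{lemma}\label{weights}
Let $\theta$ be a weight of $D_{w\dt_w}$ and let $\eta\in(\nu)$, where
$\nu\in\La^+$. Then $\theta+\eta\preceq w(\dt_w+\nu)$, with equality only for
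$\theta=w\dt_w$ and $\eta=w\nu$.
\end{lemma}
\begin{proof}
Put $\dt=\dt_w$ and choose $y\in W$ such that $y^{-1}(\theta+\eta)$ is dominant.
We have $y^{-1}\theta\leq\dt$ and $y^{-1}\eta\leq\nu$. So either
$(\theta+\eta)^+<\dt+\nu$, and we are done, or $\theta=y\dt$ and $\eta=y\nu$.
In the second case $v_{y\dt}\in D_{w\dt}$. By the usual description of inclusions
of Demazure modules, this means that $y\geq w$ in the Bruhat order on the cosets of
the stabilizer of $\dt$. Since $w$ is the shortest element of its coset, $y\geq w$
in $W$. Therefore $y\dt\leq w\dt$ and $y\nu\leq w\nu$, which proves the lemma.
\end{proof}

\begin{propn}\label{basis}
The elements
\begin{equation}\label{psi}
\chi_{w\dt_w}\cdot(\chi_\kappa\phi^b)|_P,\qquad
w\in{}^PW,\quad\kappa\in\La^+,\quad b\in\Bb_0,
\end{equation}
form a basis of $H(P)$ over $k$.
\end{propn}
\begin{proof}
Put $\nu=\kappa+\ve(b)$ and $\la=w(\dt_w+\nu)$. We call $\la$ the degree of the
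element (\ref{psi}). By (\ref{bij}), there are $m_\nu$ elements of each degree
$\la\in\La_P$.

A product of matrix coefficients is a matrix coefficient of the tensor product, and
$(gf)(1_\la)=\sum_{\theta+\eta=\la}g(1_\theta)f(1_\eta)$. Hence
$\phi=\chi_\kappa\phi^b$ lies in $H_{(\nu)}(G)$ and $\phi_\nu=b^*$.
By Lemma \ref{weights}, the element $\psi$ in (\ref{psi}) lies in $H_{(\la)}(P)$
and $\psi_\la=\phi_{w\nu}$. Let $\la$ be maximal in $\pi$, and let $z$ be as in
Lemma \ref{extremal}. The linear map
\begin{equation}\label{symbol}
H_\pi(P)/H_{\pi\setminus\la}(P)\to M_0^*,\qquad\psi\mapsto\psi_\la\circ z,
\end{equation}
sends our $m_\nu$ elements of degree $\la$ to distinct basis vectors $b^*$.
So their classes are linearly independent. Composing (\ref{symbol}) with the
projection onto the span of these $b^*$, we get a surjection
$k^{n_\la}\to k^{m_\nu}$, by Proposition \ref{acyclic}. If
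\begin{equation}\label{count}
n_\la=m_\nu,
\end{equation}
this surjection is bijective, and the classes form a basis. The proposition then
follows by running through a chain of ideals. It remains to prove (\ref{count}).

Equality (\ref{count}) holds for $w=1$ by Lemma \ref{covG}. It also holds for the
trivial module $M$, when both sides are $1$. So the proposition is proved for
$P=G$, and for trivial $M$ with any $P$. In particular, $H(G)$ is generated over
$I_q(G)$ by the $\phi^b$, and $I_q(B)$ is generated over $I_q(G)$ by the
$\chi_{w\dt_w}$.

Neither side of (\ref{count}) depends on $P$, $k$, $q$. Both vanish unless $\mu$
lies in the root lattice, and then they depend only on the root system.
So we may take $G$ semisimple, $P=B$, $k=\C$, $q=1$. In this case
\begin{equation}\label{classical}
\Ind_B^G\,\C[B]=\C[G\times^BB]=\C[T]\tp_{\C[T]^W}\C[G].
\end{equation}
We recall the argument for this well-known fact. The scheme $Y=T\times_{T/W}G$ is
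finite and flat over $G$, hence Cohen-Macaulay. The map $G\to T/W$ is smooth on the
regular elements, whose complement has codimension $3$, \cite{St1}. So $Y$ is
smooth in codimension one, and therefore normal. The map $G\times^BB\to Y$ is
proper, and it is an isomorphism over the dense open set lying above the regular
semisimple elements. Zariski's main theorem gives (\ref{classical}).

By (\ref{classical}) and Frobenius reciprocity, $H(B)=I_q(B)\cdot H(G)|_B$.
Hence the elements (\ref{psi}) span $H(B)$. Their classes are linearly independent
in each quotient along a chain of ideals, so these classes span each quotient.
This proves (\ref{count}).
\end{proof}

\begin{corollary}\label{cor}
i) The map $f\mapsto\sum_\la f(1_\la)e^\la$ is an algebra isomorphism
$I_q(P)\to k[\La]^{W_P}$. The algebra $I_q(P)$ is free over $I_q(G)$ with the basis
$\chi_{w\dt_w}$, $w\in{}^PW$.

\noindent
ii) $H(G)$ is free over $I_q(G)$ with the basis $\phi^b$, $b\in\Bb_0$.

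\noindent
iii) The map $I_q(P)\tp_{I_q(G)}H(G)\to H(P)$ is bijective.
\end{corollary}
\begin{proof}
For trivial $M$, Proposition \ref{basis} says that the products
$\chi_{w\dt_w}\chi_\kappa$ form a basis of $I_q(P)$. The image of the element of
degree $\la$ is $W_P$-invariant and equals $e^\la$ plus terms lower for $\preceq$.
Each $\la\in\La_P$ occurs once, and it is the largest element of its $W_P$-orbit.
So the images are unitriangular with respect to the orbit sums. This gives i).
Parts ii) and iii) now restate Proposition \ref{basis} for $G$ and for $P$.
\end{proof}

\section{The algebra $k_q[G]$ as a module over its invariants}
Part i) of the main theorem is contained in Corollary \ref{cor}.
In this section we prove the other parts. We write $I=I_q(G)$, and $H^\mu$ for the
space $H(G)$ attached to $M=V(\mu)$.

\subsection{Separation of variables}
Enumerate $\La^+$ as $\mu^1,\mu^2,\dots$ so that $\mu^t<\mu^s$ implies $t<s$.
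Then $\pi_s=\bigcup_{t\leq s}W\mu^t$ is an ideal. Let $L^s$ be the largest
$G$-submodule of $k_q[G]$ whose weights, for the adjoint action, lie in $\pi_s$.
The $L^s$ are $I$-stable, they exhaust $k_q[G]$, and $L^0=0$.

\begin{thm}\label{free}
There are isomorphisms of $G$- and $I$-modules
$$L^s/L^{s-1}\simeq H^{\mu^s}\tp\nabla(\mu^s).$$
In particular, $k_q[G]$ is a free $I$-module.
\end{thm}
\begin{proof}
We follow the usual argument for good filtrations and use induction on $s$.
Put $\mu=\mu^s$. By (b), the weight space $L^s_\mu$ is identified with $H^\mu$.
Consider the map
$$\iota\colon L^s\to\Hom_k(1_\mu S_{\pi_s},L^s_\mu)=H^\mu\tp\nabla(\mu),
\qquad\iota(f)(u)=u\cdot f .$$
It commutes with $G$ and $I$ and is bijective in weight $\mu$. Its kernel is the
largest submodule without the weight $\mu$, which is $L^{s-1}$ by (a).
Likewise, its cokernel $C$ has weights in $\pi_{s-1}$.

Suppose $C\neq0$. Then there is a nonzero map $V=V(\mu^t)\to C$ with $t<s$.
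By (\ref{Q}) we have $\Hom_G(V,H^\mu\tp\nabla(\mu))=0$. Hence
$\Ext_G^1(V,L^s/L^{s-1})\neq0$. On the other hand, there is an exact sequence
$$\Hom_G(V,k_q[G]/L^s)\to\Ext_G^1(V,L^s/L^{s-1})\to\Ext_G^1(V,k_q[G]/L^{s-1}).$$
The first term is zero by the maximality of $L^s$. The last term is zero because
$\Ext_G^1(V,k_q[G])=0$ by Proposition \ref{acyclic}, while $\Ext_G^2(V,L^{s-1})=0$
by induction and Lemma \ref{ext}. This contradiction shows that $C=0$.

By Corollary \ref{cor} ii), each $H^\mu$ is $I$-free of rank
$\mathrm{rk}\,V(\mu)_0$. So the filtration splits over $I$, and $k_q[G]$ is free.
\end{proof}

\begin{thm}\label{harm}
A $G$-submodule $\E\subset k_q[G]$ with $I\tp\E\simeq k_q[G]$ under multiplication
exists if and only if all $[n]_{q_i}$, $n\geq1$, are invertible in $k$.
In that case one can take
$\E\simeq\bigoplus_\mu V(\mu)^{\oplus\,\mathrm{rk}\,V(\mu)_0}$.
\end{thm}
\begin{proof}
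Suppose all $[n]_{q_i}$ are invertible. In a residue field of $k$, each $q_i$ is
either not a root of unity, or it is $\pm1$ and the characteristic is zero.
In these cases the Weyl modules are simple, see \cite{APW} and \cite[33.2]{L}.
So the canonical map $V(\mu)\to\nabla(\mu)$ is bijective over every residue field,
and hence over $k$. For $\mu=\mu^s$, the evaluation map $H^\mu\tp V(\mu)\to L^s$
followed by $\iota$ is then bijective. Therefore
$k_q[G]=\bigoplus_\mu H^\mu\tp V(\mu)$, and we take for $\E$ the sum of the images
of all $\phi^b$.

Conversely, suppose that $\E$ exists and some $[n]_{q_i}$ is not invertible.
Since $I$ and $k_q[G]$ commute with base change, we may assume that $k$ is a field
in which $[n]_{q_i}=0$. Taking invariants in $I\tp\E\simeq k_q[G]$, we find that
the invariants of $\E$ are spanned by a unit $e$ of $I$. The evaluation
$\tau(f)=f(K)$ at the element $K$ of Remark \ref{conv} is a $G$-invariant form on
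$k_q[G]$. It is also multiplicative, so $\tau(e)\neq0$. Hence
$\id\tp\tau\colon I\tp\E\to I$ is a $G$-map that is bijective on $I=I\tp e$.
Thus $I$ is a direct summand of the $G$-module $k_q[G]$. It follows that for every
$\nu\in\La^+$ some invariant form $\sigma$ on $k_q[G]$ has $\sigma(\chi_\nu)\neq0$.

Let $V=V(\nu)$. The invariant forms on ${}^*V\tp V$ make up the space
$\Hom_G({}^*V,V^*)\simeq\End_G(V)=k$. So the pullback of $\sigma$ under the matrix
coefficient map ${}^*V\tp V\to k_q[G]$ is a multiple of the pullback of $\tau$.
This forces $\tau(\chi_\nu)\neq0$. But for $\nu=(n-1)\sum_j\varpi_j$ Weyl's formula
gives
$$\tau(\chi_\nu)=\prod_{\al>0}[n]_{q^{(\rho,\al)}},\qquad
\mbox{where }(\rho,\al_j)=d_j .$$
The factor with $\al=\al_i$ is zero, a contradiction.
\end{proof}

\subsection{Induction from parabolic subgroups}
The map $g\tp f\mapsto g\cdot f|_P$ is a morphism of $P$-modules from the
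$G$-module $I_q(P)\tp_Ik_q[G]$ to $k_q[P]$. By adjunction it defines a morphism
$$\beta\colon I_q(P)\tp_Ik_q[G]\longrightarrow R\Ind_P^G\,k_q[P]$$
in the derived category of $G$-modules.

\begin{thm}\label{ind}
The morphism $\beta$ is an isomorphism.
\end{thm}
\begin{proof}
Let $M$ be a Weyl module. The functor $\Ind_P^G$ preserves injectives, so
$$\Ext_G^j(M,R\Ind_P^G\,k_q[P])=\Ext_P^j(M,k_q[P]).$$
By Corollary \ref{cor} i), the source of $\beta$ is a finite direct sum of copies of
$k_q[G]$. By Proposition \ref{acyclic} for $G$ and for $P$, the functor
$\Ext_G^j(M,-)$ vanishes on the source and on the target of $\beta$ for $j\neq0$.
For $j=0$, the map induced by $\beta$ is the bijection of Corollary \ref{cor} iii).

Hence the cone $C$ of $\beta$ satisfies $\Ext_G^j(M,C)=0$ for all $j$ and all $M$.
The complex $C$ is bounded below. If it is not acyclic, let $j$ be the lowest degree
with nonzero cohomology. Then $\Ext^j_G(M,C)$ is the space of $G$-maps from $M$ to
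this cohomology. But by (a) and (b), every nonzero $G$-module receives a nonzero map
from some Weyl module. So $C$ is acyclic.
\end{proof}
\noindent
This completes the proof of the main theorem.

\subsection{Groups that are not simply connected}
Suppose that $G$ is semisimple, and let $G'$ be its quotient by a central subgroup.
Let $X\subset\La$ be the character lattice of $G'$. The algebra $k_q[G]$ is graded
by $\La/X$, the component of degree $c$ being formed by the matrix coefficients of
modules with weights in $c$. The adjoint action preserves this grading, and
$k_q[G']$ is the component of degree zero.

By Corollary \ref{cor} i), $I$ is the polynomial algebra in the $\chi_{\varpi_i}$.
Its component $I_c$ has the basis of monomials $\prod_i\chi_{\varpi_i}^{\kappa_i}$
with $\kappa\in c\cap\La^+$. In particular, $I_q(G')=I_0$ is the algebra of the
monoid $X^+=X\cap\La^+$.

\begin{thm}\label{isogeny}
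i) $k_q[G']$ has an exhaustive filtration by $G$-stable $I_0$-submodules with
quotients $\bigoplus_bI_{-\ve(b)}\tp\nabla(\mu)$, $\mu\in\La^+$, where $b$ runs over
the canonical basis of $V(\mu)_0$. It splits over $I_0$. It also splits
equivariantly if all $[n]_{q_i}$ are invertible.

\noindent
ii) $k_q[G']$ is free over $I_0$ if and only if $X$ is spanned by multiples of the
fundamental weights.
\end{thm}
\noindent
The condition in ii) means that the monoid $X^+$ is free. Equivalently, the class
functions on $G'$ form a polynomial algebra, cf. \cite{St2}.
\begin{proof}
The covariant $\phi^b$ is homogeneous of degree $\ve(b)$. So the filtration of
Theorem \ref{free} is graded, and its quotients have homogeneous bases over $I$.
Taking degree zero there and in the first part of the proof of Theorem \ref{harm},
we obtain i). If $X$ is spanned by multiples of the $\varpi_i$, then each $I_c$ is
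freely generated by one monomial, and $k_q[G']$ is free.

For the converse, we first show that every $\kappa\in\La^+$ occurs as some $\ve(b)$.
Take $M=V(\kappa-w_0\kappa)$, where $w_0$ is the longest element of $W$.
By Lemma \ref{covG}, $m_\nu$ is the multiplicity of $M$ in $V(\nu)^*\tp V(\nu)$ for
$k=\C$, $q=1$. It is $1$ for $\nu=\kappa$, and it is $0$ for every dominant
$\nu=\kappa-\varpi_i$. Hence $\ve(b)=\kappa$ for some $b\in\Bb_0$.

Now let $k_q[G']$ be free. By i), every $I_c$ is then projective over $I_0$.
We may pass to a residue field of $k$. Being graded and projective, $I_c$ has a
basis of monomials. Any two monomials in $I_c$ are dependent over $I_0$, so $I_c$ is
generated by one monomial. Write $x\in X$ as $x'-x''$, where $x'$ and $x''$ are
dominant with disjoint supports. The corresponding monomials are coprime and lie in
the same $I_c$. So the generator of $I_c$ is $1$, and $x'\in X$. Apply this to
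$x=y-N\sum_{j\neq i}\varpi_j$, where $y\in X^+$ and $N$ is a large multiple of
$|\La/X|$. We get $y_i\varpi_i\in X$ for all $i$. Since $X^+$ spans $X$, this
proves ii).
\end{proof}

\appendix
\section{On tensor products with Demazure modules}\label{apA}
Here we prove Lemma \ref{flag}. We first work over $\A$ and regard
$N=D_\theta\tp V(\mu)$ as a submodule of $\tilde N=V(\theta^+)\tp V(\mu)$.
We need three facts.

1. The module $\tilde N$ has Lusztig's canonical basis $\{b\diamond b'\}$, which
makes it a based module, \cite[27.3]{L}. The basis is the disjoint union of the
connected components $C$ of the crystal. Let $\nu_C$ be the highest weight of $C$.
Order the components so that $C$ precedes $C'$ whenever $\nu_C>\nu_{C'}$.
Then every initial segment spans a submodule. A run of consecutive components with
the same highest weight $\nu$ gives, as a subquotient, a direct sum of copies of
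$V(\nu)$ with their canonical bases, \cite[27.1.7, 27.1.8]{L}.

2. The submodule $N$ is spanned by the $b\diamond b'$ with $b\in D_\theta$.
Indeed, the involution that defines the basis is the composition of the bar
involution with the quasi-R-matrix. The latter lies in a completion of
$U^-\tp U^+$. Both preserve $N$, because $D_\theta$ is $U^-$-stable and is spanned
by canonical basis elements. So the triangular construction \cite[24.2.1]{L} of
$b\diamond b'$ from $b\tp b'$ takes place within $N$.

3. In Kashiwara's conventions, the tensor product of a Demazure crystal and a
highest weight crystal, in this order, meets each component of the full tensor
product in a Demazure crystal or not at all. This is the case $w=w_0$ of
\cite[Theorem 1.2]{Ko}, which extends \cite[Proposition 12]{LLM} and \cite{J1}.
Passing to Lusztig's coproduct reverses the tensor factors. The Chevalley
involution reverses them again and interchanges $U^+$ and $U^-$. So in our
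conventions each nonempty intersection $C\cap N$ is the basis of a Demazure module
$D_{\eta_C}\subset V(\nu_C)$.

Let $(N:\la)$ be the number of components with $\eta_C=\la$. It depends only on the
crystals. Let $\pi$ be an ideal with a maximal element $\la$. Order the components
that meet $N$ in three groups: first those with $\eta_C\notin\pi$, then those with
$\eta_C=\la$, then the rest. If $\pi$ is empty, there is only the first group.
Inside each group put greater highest weights first. Since $\nu_C>\nu_{C'}$ implies
$\eta_C\succ\eta_{C'}$, this order obeys the rule in 1. It extends to an order on
all components that obeys the rule and keeps the second group consecutive.

Intersect the resulting filtration of $\tilde N$ with $N$. By 2 and 3, we obtain a
filtration by $P$-submodules with quotients $D_{\eta_C}$, in which the second group
contributes a direct sum. The quotients are $P$-stable in $V(\nu_C)$, so
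$\eta_C\in\La_P$. They are $\A$-free, so the filtration persists after base change
to $k$. Over $k$, the first group spans a submodule generated by vectors whose
weights are outside $\pi$, and the quotient has weights in $\pi$. Hence that quotient
is $N(\pi)$. In the same way, the quotient by the first two groups is
$N(\pi\setminus\la)$. This proves Lemma \ref{flag}.

\begin{thebibliography}{SvdK}
\bibitem[AY]{AY} A. Aizenbud, O. Yacobi, A quantum analogue of Kostant's theorem
for the general linear group, arXiv:1007.0133.
\bibitem[APW]{APW} H. H. Andersen, P. Polo, K. Wen, Representations of quantum
algebras, Invent. Math. 104 (1991), 1--59.
\bibitem[Ba]{Ba} P. Baumann, Another proof of Joseph and Letzter's separation of
variables theorem for quantum groups, Transform. Groups 5 (2000), 3--20.
\bibitem[Do]{Do} S. Donkin, On conjugating representations and adjoint
representations of semisimple groups, Invent. Math. 91 (1988), 137--145.
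\bibitem[J1]{J1} A. Joseph, A decomposition theorem for Demazure crystals,
J. Algebra 265 (2003), 562--578.
\bibitem[J2]{J2} A. Joseph, Modules with a Demazure flag, in: Studies in Lie Theory,
Progr. Math. 243, Birkh\"auser, 2006.
\bibitem[JL]{JL} A. Joseph, G. Letzter, Separation of variables for quantized
enveloping algebras, Amer. J. Math. 116 (1994), 127--177.
\bibitem[Ka1]{Ka1} M. Kashiwara, The crystal base and Littelmann's refined Demazure
character formula, Duke Math. J. 71 (1993), 839--858.
\bibitem[Ka2]{Ka2} M. Kashiwara, Crystal bases of modified quantized enveloping
algebra, Duke Math. J. 73 (1994), 383--413.
\bibitem[K]{K} B. Kostant, Lie group representations on polynomial rings,
Amer. J. Math. 85 (1963), 327--404.
\bibitem[Ko]{Ko} T. Kouno, Decomposition of tensor products of Demazure crystals,
arXiv:1805.00351.
\bibitem[LLM]{LLM} V. Lakshmibai, P. Littelmann, P. Magyar, Standard monomial theory
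for Bott-Samelson varieties, Compositio Math. 130 (2002), 293--318.
\bibitem[LTV]{LTV} I. Losev, A. Tsymbaliuk, T. Vu, On De Concini-Kac forms of
quantum groups, arXiv:2601.06696.
\bibitem[L]{L} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.
\bibitem[Maj]{Maj} S. Majid, Foundations of Quantum Group Theory, Cambridge
University Press, 1995.
\bibitem[M]{M} A. Mudrov, On quantization of Semenov-Tian-Shansky Poisson bracket on
simple algebraic groups, arXiv preprint, December 2004.
\bibitem[R]{R} R. W. Richardson, The conjugating representation of a semisimple
group, Invent. Math. 54 (1979), 229--245.
\bibitem[SvdK]{SvdK} A. Samokhin, W. van der Kallen, Highest weight category
structures on $rep(B)$ and full exceptional collections on generalized flag
varieties over $\Z$, arXiv:2407.13653.
\bibitem[St1]{St1} R. Steinberg, Regular elements of semisimple algebraic groups,
Publ. Math. IHES 25 (1965), 49--80.
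\bibitem[St2]{St2} R. Steinberg, On a theorem of Pittie, Topology 14 (1975),
173--177.
\bibitem[T1]{T1} T. Tanisaki, Differential operators on quantized flag manifolds at
roots of unity II, arXiv:1101.5848.
\bibitem[T2]{T2} T. Tanisaki, Differential operators on quantized flag manifolds at
roots of unity III, arXiv:2006.11491.
\bibitem[T3]{T3} T. Tanisaki, Quantized flag manifolds and non-restricted modules
over quantum groups at roots of unity, arXiv:2109.03319.
\bibitem[T4]{T4} T. Tanisaki, The Koszul complex and a certain induced module for a
quantum group, arXiv:2212.12625.
\bibitem[vdK]{vdK} W. van der Kallen, Lectures on Frobenius Splittings and
$B$-modules, Tata Institute of Fundamental Research, 1993.
\bibitem[W]{W} D. Woodcock, Schur algebras and global bases: new proofs of old
vanishing theorems, J. Algebra 191 (1997), 331--370.
\bibitem[XZ]{XZ} L. Xiao, X. Zhu, On vector-valued twisted conjugation invariant
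functions on a group, arXiv:1802.05299.
\end{thebibliography}
\end{document}
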